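\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bT}{\mathbf T}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Low order preconditioning on collapsed elements]{Low order
preconditioning for high order tetrahedral, prismatic and pyramidal finite
elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that high order finite elements defined in collapsed coordinates are
spectrally equivalent, uniformly in the degree, to lowest order elements on a
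refined mesh. The result covers the mass and stiffness matrices of every space
of the de Rham complex, on tetrahedra, prisms, pyramids and simplices of any
dimension. Such equivalences were previously known for tensor product elements
and for triangles, where they come from nodal interpolation. We show that
Gauss--Lobatto interpolation fails on the tetrahedron, and replace it by a new
basis for the polynomials on an interval that is stable for a wide range of
Jacobi weights at once.
\end{abstract}
\maketitle

\section{Introduction}
High order finite element matrices are expensive to assemble, so on hexahedral
meshes they are often preconditioned by the sparse matrix of a lowest order
method on a finer mesh. The technique goes back to Orszag \cite{orszag} and was
justified for $H^1$ by Canuto \cite{canuto} and by Parter and Rothman
\cite{parter}. It was extended to the whole de Rham complex by Dohrmann
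\cite{dohrmann} and by Pazner et al.\ \cite{pkd}, who also survey its
applications.

Much less is known for other shapes. Chalmers and Warburton \cite{chalmers}
constructed low order preconditioners for triangles by numerical optimisation.
Khurana et al.\ \cite{khurana} take up the practical problem in three
dimensions, and point to the lack of support for tetrahedra, prisms and
pyramids. The closest theorem is due to Pazner \cite{pazner}. Working on
triangles with rational shape functions, he obtains bounds independent of the
degree for the two stiffness matrices and for the mass matrix of the $L^2$
element. We know of no such theorem for any three-dimensional shape except the
hexahedron.

The model problem is to find a differential $k$-form $u$ such that
\begin{align}\label{model}
a(u,v):=(A_1\,du,dv)+(A_0\,u,v)=f(v)\qquad\forall v.
\end{align}
Given a finite element space of degree $p$, one looks for a lowest order space
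on a refined mesh, and an inexpensive bijection $T_h$ from the first space to
the second, such that
\begin{align}\label{goal}
C^{-1}a(u,u)\le a(T_hu,T_hu)\le C\,a(u,u)
\end{align}
with $C$ independent of $p$ and of the mesh size. The low order matrix is then
a preconditioner with bounded condition number.

We shall establish \eqref{goal} for every $k$, on shape regular simplicial
meshes in every dimension, and on hybrid meshes whose elements are collapsed
compatibly (Theorem \ref{main}). As in \cite{pazner}, the high order spaces
contain rational functions as well as the usual polynomials. The map $T_h$
commutes with $d$, and on each element it is a tensor product of
one-dimensional maps. The obstacle is that these maps have to be stable for all
the weights $t^{-2},\dots,t^{2}$ that occur on a tetrahedron. Gauss--Lobatto
interpolation is not, and we show that it gives a condition number that grows
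at least like $p$.

Our use of collapsed coordinates follows the analysis of numerical integration on pyramids by
Nigam and Phillips \cite{np}. They observe that integrals of rational shape
functions factorise in collapsed coordinates. Since these functions cannot all
be estimated in the same way, they grade the approximation space by behaviour
at the apex and estimate each component at its own scale. Their grading is by
homogeneity, and its constants depend on the degree. We construct a grading,
by distance from the collapsed end of the interval, whose constants do not.

Section \ref{secdef} defines the elements, and Section \ref{secdof} shows that
they form exact sequences and gives local degrees of freedom for the low order
spaces. In Section \ref{secnodal} we see why the classical argument breaks down
and prove a decomposition theorem to use in its place. Section \ref{secbasis}
applies that theorem to polynomials of one variable. The spectral equivalence
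follows in Section \ref{secmain}.

\section{Definitions}\label{secdef}
\subsection{Differential forms}
Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz polytope. Following
\cite{afw}, we write $H\Lambda^k(\Omega)$ for the space of $k$-forms $u$ such
that $u$ and $du$ are square integrable. For $n=3$ these spaces are $H^1$,
$H(\mathrm{curl})$, $H(\mathrm{div})$ and $L^2$. The $L^2$ norm on a set $K$ is
$\norm{\cdot}_K$. Throughout,
\begin{align*}
m=\lfloor n/2\rfloor,\qquad p\ge 2m+1 .
\end{align*}
Unless we say otherwise, the constants in $\lesssim$, $\gtrsim$ and $\approx$
depend only on $n$.

\subsection{Collapsed coordinates}
One notation will serve for all the shapes. Let $\cF$ be a rooted forest with
vertices $1,\dots,n$. Write $j^-$ for the parent of $j$ and $\Delta_j$ for the
set of its proper descendants. With the convention that $x_{j^-}=1$ when $j$ is
a root, the reference element and its \emph{collapsed coordinates} $t$ are
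given by
\begin{align*}
\hat K=\{x: 0\le x_j\le x_{j^-}\ \forall j\},\qquad
\Phi:[0,1]^n\to\hat K,\quad x_j=t_j\,x_{j^-}.
\end{align*}
A chain gives a simplex. There are four forests with three vertices, and they
give the tetrahedron, the prism, the pyramid and the cube.\footnote{For the
pyramid, $\Phi$ is the map of Duffy \cite{duffy}. The infinite pyramid
coordinates of \cite{np} correspond to $t_1=1/(1+z)$.} The map $\Phi$ is a
diffeomorphism away from the faces $t_j=0$ with $\Delta_j\neq\emptyset$, whose
images have codimension at least two.

The facets of $\hat K$ are the images of the faces $t_j=1$, for any $j$, and
$t_j=0$, for $j$ a leaf. On such a face, $\Phi$ restricts to the collapsed
coordinates of the forest obtained by deleting $j$ and passing its children to
its parent (or making them roots).

For $I\subseteq\{1,\dots,n\}$ we put
\begin{align*}
l_j(I)=\abs{I\cap\Delta_j},\qquad
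\sigma_j(I)=\abs{\Delta_j}-2l_j(I),\qquad
\mu_j(I)=\lceil l_j(I)/2\rceil .
\end{align*}
The integers $\sigma=\sigma_j(I)$ and $\mu=\mu_j(I)$ always satisfy
\begin{align}\label{range}
\abs{\sigma}\le n-1,\qquad 0\le\mu\le m,\qquad \sigma+2\mu\ge0 .
\end{align}

\subsection{High and low order elements}
Let $P$ be the space of polynomials of degree at most $p$ on $[0,1]$. Let $S$
be the space of continuous piecewise linear functions on the Chebyshev grid
\begin{align*}
y_l=\sin^2(\theta_l/2),\qquad\theta_l=l\pi/p,\qquad 0\le l\le p.
\end{align*}
Both have dimension $p+1$, and both are invariant under the reflection
$(Ru)(t)=u(1-t)$. On either space let $b_0(u)=u(0)$, and for $1\le r\le m$ let
\begin{align*}
b_r(u)=p^{-2r}u^{(r)}(0)\quad(u\in P),\qquad
b_r(v)=v(y_r)-v(y_{r-1})\quad(v\in S).
\end{align*}
For $E\in\{P,S\}$ define
\begin{align*}
E^0_\mu&=\{u\in E: b_r(u)=0\text{ for }0\le r<\mu\}, &&0\le\mu\le m+1,\\
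E^1_\mu&=\{u': u\in E^0_{\mu+1}\}, &&0\le\mu\le m.
\end{align*}
Thus $P^0_\mu$ and $P^1_\mu$ consist of the multiples of $t^\mu$ of degree at
most $p$ and $p-1$. The members of $S^0_\mu$ vanish at the first $\mu$ nodes,
and the piecewise constants in $S^1_\mu$ vanish on the first $\mu$ intervals.
In each case,
\begin{align}\label{finite}
f^2t^\sigma\text{ is bounded if }f\in E^i_\mu\text{ and }\sigma+2\mu\ge0 .
\end{align}

We identify a form on $\hat K$ with its pullback, $u=\sum_Iu_I\,dt_I$, to the
cube. Let $[j\in I]$ be $1$ if $j\in I$ and $0$ otherwise.
\begin{definition}\label{defspaces}
For $E\in\{P,S\}$, let $X^k(E)$ be the space of $k$-forms such that
\begin{align*}
u_I\in\bigotimes_{j=1}^nE^{[j\in I]}_{\mu_j(I)}\qquad\text{for all }I.
\end{align*}
The approximation space on $\hat K$ is
$V^k(E)=\{u\in X^k(E): du\in X^{k+1}(E)\}$.
\end{definition}
Clearly $dV^k(E)\subseteq V^{k+1}(E)$. On a cube, $V^k(P)$ is the usual tensor
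product element. On a triangle, $V^0(P)$ is the $H^1$ space of \cite{pazner};
the other two spaces there have one more degree in the collapsed direction than
ours. Rational scalar spaces of this kind were used earlier on triangles
\cite{shen} and tetrahedra \cite{liwang}.

\begin{lemma}\label{normlemma}
For every $k$-form on $\hat K$,
\begin{align}\label{normformula}
\norm{u}_{\hat K}^2\approx\sum_I\int_{[0,1]^n}u_I^2\prod_jt_j^{\sigma_j(I)}\,dt .
\end{align}
The members of $X^k(E)$ are square integrable on $\hat K$, and $V^k(P)$
contains all $k$-forms whose coefficients are polynomials in $x$ of degree at
most $p-k$.
\end{lemma}
\begin{proof}
The 1-forms $x_{j^-}dt_j=dx_j-t_j\,dx_{j^-}$ are obtained from the $dx_j$ by a
unipotent matrix with entries in $[-1,1]$. This matrix and its inverse are
bounded, so pointwise
\begin{align}\label{pointwise}
\abs{u}^2\approx\sum_Iu_I^2\prod_{i\in I}x_{i^-}^{-2}
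=\sum_Iu_I^2\prod_jt_j^{-2l_j(I)} .
\end{align}
The Jacobian of $\Phi$ is $\prod_jt_j^{\abs{\Delta_j}}$, which gives
\eqref{normformula}. Square integrability follows from \eqref{range} and
\eqref{finite}.

Let $u$ have polynomial coefficients of degree at most $p-k$. Each $x_i$ is
multilinear in $t$, so $u_I$ has degree at most $p-[j\in I]$ in $t_j$. Since
$u$ is bounded, \eqref{pointwise} shows that $t_j^{l_j(I)}$ divides $u_I$.
Hence $u\in X^k(P)$. The same argument applies to $du$.
\end{proof}

\subsection{Global spaces}
Let $\cT_h$ be a face-to-face partition of $\Omega$ into affine images
$K=F_K(\hat K)$ of reference elements, whose forests may differ. We assume that
\begin{align}\label{shape}
\norm{DF_K}\le h_K,\qquad\norm{DF_K^{-1}}\le C_\cT/h_K .
\end{align}
Each interior facet receives collapsed coordinates from both sides. We call the
mesh \emph{admissible} if these always agree up to an isomorphism of forests
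and reflections $t_j\mapsto1-t_j$ of leaf coordinates. For $n=3$ this says only
that each triangular face is collapsed to the same vertex from both sides.
Every simplicial mesh can be made admissible: number its vertices globally, and
let each $F_K$ take $(0,\dots,0),(1,0,\dots,0),\dots,(1,\dots,1)$ to the
vertices of $K$ in increasing order.

On an admissible mesh, $\cV^k_h(E)$ is the space of forms $u$ such that
$F_K^*u\in V^k(E)$ for every $K$ and such that the two traces of $u$ agree in
the interior of each shared facet.\footnote{We may also require the trace to
vanish on any chosen set of boundary facets. Nothing below changes, except that
the degrees of freedom on those facets are dropped.} By Lemma \ref{normlemma},
$\cV^k_h(P)$ contains the conforming piecewise polynomial forms of degree
$p-k$.

\begin{lemma}\label{conforming}
The spaces $\cV^k_h(E)$ form a subcomplex of the spaces $H\Lambda^k(\Omega)$.
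\end{lemma}
\begin{proof}
Let $\Sigma$ be the $(n-2)$-skeleton of $\cT_h$. Away from $\Sigma$, a form
$u\in\cV^k_h(E)$ is piecewise smooth with matching traces. Its weak derivative
on $\Omega\setminus\Sigma$ is therefore the piecewise one, which belongs to
$\cV^{k+1}_h(E)$. Both forms are square integrable. As $\Sigma$ has codimension
two, there are logarithmic cut-off functions $0\le\chi_\epsilon\le1$, vanishing
near $\Sigma$, with $\chi_\epsilon\to1$ almost everywhere and
$d\chi_\epsilon\to0$ in $L^2$. Multiplying test forms by $\chi_\epsilon$ and
passing to the limit shows that $du$ is the weak derivative on all of $\Omega$.
\end{proof}

\section{Collapsed approximation spaces and degrees of freedom}\label{secdof}
A \emph{$k$-cell} is a product $e=e_1\times\dots\times e_n$ in which $k$
factors are open grid intervals and the others are grid nodes. Let $I(e)$ be
the set of positions of the intervals. The images of the cells make up the
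refined mesh. A form $v\in X^k(S)$ is a lowest order tensor product form on the
grid, so it is determined by its \emph{values} $v(e)=\int_ev$ on the $k$-cells.

We call $e$ \emph{null} if $e_j\subset[0,y_\mu)$, with $\mu=\mu_j(I(e))$, for
some $j$. We call it \emph{free} if $e_j\subset(y_\mu,1]$ for every $j$ for
which this $\mu$ is positive. Definition \ref{defspaces} says that $V^k(S)$
consists of the lowest order forms $v$ such that $v$ and $dv$ vanish on null
cells. For $k=0$ these are all the functions that are piecewise multilinear in
$t$ and continuous on $\hat K$. For $n\le3$ the conditions involve only the
layer of cells touching a collapsed face. They can be eliminated locally:

\begin{theorem}\label{dofs}
For $E\in\{P,S\}$ the sequence
$0\to\RR\to V^0(E)\to\dots\to V^n(E)\to0$ is exact. A form $v\in V^k(S)$ is
determined by its values on the free $k$-cells. Free cells with the same image
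in $\hat K$ carry the same value, and otherwise these values are arbitrary. The
value of $v$ on any $k$-cell is a linear combination of at most $C(n)$ of them.
\end{theorem}

Every element is built from smaller ones by products and cones, so we begin by
finding the effect of these two operations. The decomposition \eqref{cone} has
the same form as the one that defines the pyramidal spaces in
\cite[Section 5]{np}. We keep $p$ and $m$ fixed for the smaller forests, and
write $\mu(k)=\lceil k/2\rceil$.

\begin{lemma}\label{structure}
If $\cF$ is the disjoint union of two forests, then its complex is the tensor
product of theirs. If $\cF$ is a tree with root $1$, and $W$ is the complex of
the forest left by removing the root, then
\begin{align}\label{cone}
V^0=\RR\oplus B^0,\qquad V^k=B^k\oplus dB^{k-1}\quad(k\ge1),
\end{align}
where $B^k=E^0_{\mu(k)+1}\otimes W^k$. (The empty forest has $W=W^0=\RR$, and
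$B^k=0$ whenever $W^k=0$.)
\end{lemma}
\begin{proof}
For a disjoint union, $X=X_1\otimes X_2$ and $d=d_1\pm d_2$. Let $u\in V$. As
forms in the first group of variables, both $du$ and $d_2u$ lie in $X_1$, and
hence so does $d_1u$. Thus $u\in V_1\otimes X_2$. Likewise
$u\in X_1\otimes V_2$, so $u\in V_1\otimes V_2$. The converse is immediate.

For a tree, let $X'$ and $d'$ refer to the variables other than $t_1$, and
write
\begin{align*}
u=\alpha+dt_1\wedge\beta,\qquad
du=d'\alpha+dt_1\wedge(\partial_1\alpha-d'\beta).
\end{align*}
Then $u\in V^k$ if and only if
\begin{align*}
\alpha&\in E^0_{\mu(k)}\otimes X'^{\,k}, &
\beta&\in E^1_{\mu(k-1)}\otimes X'^{\,k-1},\\
d'\alpha&\in E^0_{\mu(k+1)}\otimes X'^{\,k+1}, &
\partial_1\alpha-d'\beta&\in E^1_{\mu(k)}\otimes X'^{\,k}.
\end{align*}
Since $\mu(k+1)\le\mu(k)+1$, it follows that $B^k\subseteq V^k$. Conversely,
these conditions force $\alpha$ and $\beta$ to take their values in $W$. So
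$g=\int_0^{t_1}\beta$ lies in $B^{k-1}$, and $u-dg=\alpha-d'g$ has its
$t_1$-derivative in $E^1_{\mu(k)}\otimes W^k$. Therefore
$u-dg-\alpha|_{t_1=0}\in B^k$. If $k\ge1$ then $\alpha|_{t_1=0}=0$. If $k=0$
then $d'\alpha|_{t_1=0}=0$, so $\alpha|_{t_1=0}$ is constant. The sums are
direct because the members of $B^k$ vanish at $t_1=0$ and contain no $dt_1$,
while the $dt_1$ part of $dg$ determines $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dofs}]
We use induction on the number of vertices. All the assertions pass to tensor
products, so suppose that $\cF$ is a tree. Exactness follows from \eqref{cone},
since $d$ is injective on $B^k$.

The free $k$-cells are the $(y_{l-1},y_l)\times e'$ with $l>\mu(k-1)$ and the
$\{y_l\}\times e'$ with $l>\mu(k)$, where $e'$ is free for the smaller forest.
When $k=0$ there are also the cells $\{0\}\times e'$, which all map to the
apex. Write
\begin{align*}
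v=c+f+dg=\alpha+dt_1\wedge\partial_1g,\qquad\alpha=c+f+d'g,
\end{align*}
with $f\in B^k$ and $g\in B^{k-1}$; the constant $c$ occurs only for $k=0$. The
increments $g(y_l)-g(y_{l-1})$ with $l>\mu(k-1)$ are arbitrary members of
$W^{k-1}$, and they determine $g$. Given $g$ and $c$, the $\alpha(y_l)$ with
$l>\mu(k)$ are arbitrary members of $W^k$, and they determine $f$. Applying the
inductive hypothesis to each of these members of $W$ gives the statements about
free cells.

The remaining increments of $g$ vanish. If $k\ge1$ and $l\le\mu(k)$, then
$\alpha(y_l)=d'g(y_l)$, and $g(y_l)$ is either zero or a single increment,
because $\mu(k)\le\mu(k-1)+1$. The value of $d'g(y_l)$ on a cell is a signed
sum of $2k$ values of $g(y_l)$. The last assertion now follows by induction.
\end{proof}

The null and free cells of a facet are exactly the null and free cells of the
element that lie in the corresponding face of the cube, and reflections of
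leaves preserve both classes. So Theorem \ref{dofs}, applied to the facet,
shows that two traces agree precisely when their values on its free cells do.
Assembling in the usual way, we obtain a basis of $\cV^k_h(S)$ dual to the
integrals over the images of the free cells. We call it the \emph{cell basis}.

\section{Nodal interpolation and spectral equivalence}\label{secnodal}
On a cube, \eqref{goal} is obtained by taking tensor products of the following
result. Let $\hat y_0<\dots<\hat y_p$ be the Gauss--Lobatto points of $[0,1]$,
and let $\mathcal I$ be piecewise linear interpolation at these points.

\begin{theorem}[See \cite{canuto} and {\cite[Section 2]{pkd}}]\label{classical}
For all $u\in P$,
\begin{align*}
\int_0^1(\mathcal Iu)^2dt\approx\int_0^1u^2dt,\qquad
\int_0^1((\mathcal Iu)')^2dt\approx\int_0^1(u')^2dt .
\end{align*}
\qed
\end{theorem}

By Lemma \ref{normlemma}, other shapes call for the same estimates with weights
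$t^\sigma$. Pazner \cite{pazner} proves the weighted estimates needed for his
triangular elements, and one might hope to continue in this way. However, the
natural extension is false already for the Laplacian on one tetrahedron. We
write $\mathcal I$ also for tensor product interpolation in collapsed
coordinates.

\begin{proposition}\label{failure}
On the reference tetrahedron there is a nonconstant $u\in V^0(P)$ with
$\norm{du}^2_{\hat K}\gtrsim p\,\norm{d\,\mathcal Iu}^2_{\hat K}$. Since
$\mathcal Ix_1=x_1$, the Gauss--Lobatto preconditioner for the element
stiffness matrix has condition number $\gtrsim p$.
\end{proposition}
\begin{proof}
For a function independent of $t_3$, \eqref{normformula} reads
\begin{align*}
\norm{du}_{\hat K}^2\approx
\int\left(t_1^2t_2(\partial_1u)^2+t_2(\partial_2u)^2\right)dt .
\end{align*}
Let $\ell_i$ be the Lagrange polynomials of the points $\hat y_i$, and take
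$u=\ell_p(t_1)\ell_0(t_2)$. Recall that
$\hat y_1=1-\hat y_{p-1}\approx p^{-2}$ \cite[Theorem 8.1.2]{szego}. The
function $\mathcal Iu$ is a product of two hat functions, so
$\norm{d\,\mathcal Iu}^2_{\hat K}\lesssim
\hat y_1^{-1}\hat y_1^2+\hat y_1\lesssim p^{-2}$.

If $\mathsf L$ is the Legendre polynomial of degree $p$ on $[0,1]$, then
$\ell_0=(1-t)\mathsf L'/\mathsf L'(0)$ and $\abs{\mathsf L'(0)}=p(p+1)$. By
symmetry about $t=1/2$ and Legendre's equation,
\begin{align*}
\int_0^1t\,\ell_0^2\,dt
=\frac{1}{2p^2(p+1)^2}\int_0^1t(1-t)(\mathsf L')^2dt
=\frac1{2p(p+1)(2p+1)} .
\end{align*}
The Cauchy--Schwarz inequality on $[\hat y_{p-1},1]$ gives
$\int_0^1t^2(\ell_p')^2dt\gtrsim p^2$. Hence
$\norm{du}_{\hat K}^2\gtrsim p^{-1}$.
\end{proof}

The trouble is that $\ell_0$ decays too slowly. With the weight $1$ it behaves
like a function living at distance $p^{-2}$ from the origin, but with the
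weight $t$ it does not. We need a decomposition whose components each have one
scale, in the sense that all the relevant weights act on them as constants. In
\cite{np} the homogeneous components play this part. The next theorem obtains
suitable components by diagonalising two extreme weights simultaneously. It is
a finite dimensional form of the $K$-method of interpolation \cite{bl}, and its
hypothesis is known as $K$-closedness \cite{pisier}. For a weight $w$ on a
measure space, we write $\norm{z}_w^2=\int\abs{z}^2w$.

\begin{theorem}\label{graded}
Let $Z$ be a finite dimensional subspace of a real $L^2$ space, and let $\tau$
be a measurable function bounded above and below by positive constants. Fix
$L\ge1$ and put $\kappa(s)=\min(s,1/s)^L$. Suppose that:
\begin{itemize}
\item $z_1,\dots,z_M$ is a basis of $Z$, orthogonal for both of the weights
$\tau^{\pm L}$, and scaled so that
$\norm{z_j}^2_{\tau^{\pm L}}=\lambda_j^{\pm L}$ for some $\lambda_j>0$;
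\item for each $\lambda>0$, every $z\in Z$ is a sum $z_-+z_+$ with
$z_\pm\in Z$ and
\begin{align}\label{kclosed}
\norm{z_-}^2_{(\tau/\lambda)^L}+\norm{z_+}^2_{(\lambda/\tau)^L}
\le C_0\norm{z}^2_{\kappa(\tau/\lambda)} .
\end{align}
\end{itemize}
Then, for every positive function $\psi$ on $(0,\infty)$ with
$\psi(s)/\psi(s')\le\max(s/s',s'/s)^{L-1}$,
\begin{align*}
\Big\lVert\sum_jc_jz_j\Big\rVert^2_{\psi(\tau)}\approx\sum_j\psi(\lambda_j)c_j^2,
\end{align*}
with constants that depend only on $L$ and $C_0$.
\end{theorem}
\begin{proof}
Let $z=\sum c_jz_j$, and let $\mathcal K(\lambda)$ be the infimum of the left
side of \eqref{kclosed} over all splittings of $z$ in $Z$. The minimum of
$s^Lx^2+s^{-L}y^2$ subject to $x+y=c$ is $c^2/(s^L+s^{-L})$, which lies between
$\kappa(s)c^2/2$ and $\kappa(s)c^2$. Using this pointwise, together with
\eqref{kclosed}, and then using it on each coefficient, we find
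\begin{align*}
\norm{z}^2_{\kappa(\tau/\lambda)}\approx\mathcal K(\lambda)
\approx\sum_j\kappa(\lambda_j/\lambda)c_j^2 .
\end{align*}
Integrate against $\psi(\lambda)\,d\lambda/\lambda$. The result follows because
\begin{align*}
\frac{2\psi(s)}{2L-1}\le
\int_0^\infty\kappa(s/\lambda)\psi(\lambda)\frac{d\lambda}\lambda\le2\psi(s).
\end{align*}
\end{proof}

\section{A new basis for the polynomials on an interval}\label{secbasis}
This section proves the following substitute for Theorem \ref{classical}. The
new basis of $P$ consists of the preimages of the hat functions under $T$.

\begin{theorem}\label{oned}
There is a linear bijection $T:P\to S$ such that
\begin{align}\label{Talgebra}
T1=1,\qquad TR=RT,\qquad b_r(Tu)=b_r(u)\quad(0\le r\le m),
\end{align}
and with the following property. Put $T^0=T$ and $T^1u'=(Tu)'$. If
$i\in\{0,1\}$ and the integers $\sigma,\mu$ satisfy \eqref{range}, then $T^i$
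is a bijection from $P^i_\mu$ to $S^i_\mu$, and
\begin{align}\label{Tnorm}
\int_0^1(T^if)^2t^\sigma dt\approx\int_0^1f^2t^\sigma dt
\qquad\forall f\in P^i_\mu .
\end{align}
\end{theorem}

We shall split a polynomial into a part interpolated on a coarse grid and a
remainder. On the remainder, differentiation acts like multiplication by a
weight, so Theorem \ref{graded} will handle $i=0$ and $i=1$ together.

Substitute $t=\sin^2(\theta/2)$. Then $P$ becomes the space of even
trigonometric polynomials of degree at most $p$, and $R$ becomes
$\theta\mapsto\pi-\theta$. It is convenient to use the scalings
\begin{align*}
D=p^{-1}\partial_\theta,\qquad
\norm{f}_w^2=p\int_{-\pi}^\pi\abs{f}^2w\,d\theta .
\end{align*}
Let $\cW$ be the class of positive, even, $2\pi$-periodic weights such that
\begin{align}\label{moderate}
w(\theta)\le(1+p\abs{\theta-\theta'})^{4n}\,w(\theta')
\qquad\forall\theta,\theta'\in\RR .
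\end{align}
Such a weight is comparable to a constant on any interval of length
$\lesssim1/p$. We regularise the Jacobi weights at the scale $1/p$, as in
\cite{mt}, by putting
\begin{align*}
\rho_0=\abs{\sin(\theta/2)}+1/p,\qquad\rho_1=\abs{\cos(\theta/2)}+1/p,\qquad
\tau=\rho_0/\rho_1,\qquad L=2n .
\end{align*}
The function $\tau$ increases on $[0,\pi]$, and
$\tau(\pi-\theta)=1/\tau(\theta)$. A \emph{power weight} is a function
$\rho_0^\alpha\rho_1^\beta$ with $\abs\alpha,\abs\beta\le L-1$. Since
$\rho_i(\theta)\le(1+p\abs{\theta-\theta'})\rho_i(\theta')$, the class $\cW$
contains the power weights, the weights $\tau^{\pm L}$, and all the weights
$\kappa(\tau/\lambda)$.

The next three lemmas rest on familiar properties of localised kernels
(compare \cite{mt,px}). Their proofs are in Appendix \ref{app}.

\begin{lemma}\label{weighted}
Let $w\in\cW$, let $f=\sum_{\abs j\le p}\hat f_je^{\mathrm ij\theta}$, and let
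the points $x_i\in[0,\pi]$ be at least $1/p$ apart.
\begin{itemize}
\item[(a)] For a fixed $\chi\in C_c^\infty(\RR)$, the function
$g=\sum\chi(j/p)\hat f_je^{\mathrm ij\theta}$ satisfies
$\norm g_w\lesssim\norm f_w$ and $\sup w\abs g^2\lesssim\norm f_w^2$, with
constants that may depend on $\chi$. In particular this holds for $g=D^rf$,
with $r\ge0$ fixed.
\item[(b)] $\sum_iw(x_i)\abs{f(x_i)}^2\lesssim\norm f_w^2$.
\item[(c)] If each $\abs{f_i}$ is even and
$\abs{f_i(\theta)}\lesssim(1+p\abs{\theta-x_i})^{-2n-2}$ on $[0,\pi]$, then
$\norm{\sum c_if_i}_w^2\lesssim\sum w(x_i)c_i^2$.
\end{itemize}
\qed
\end{lemma}

\begin{lemma}\label{jacobi}
For an integer $\abs\sigma\le n-1$, define the power weights
$w_0=\rho_0^{2\sigma+1}\rho_1$ and $w_1=\rho_0^{2\sigma-1}\rho_1^{-1}$. Let
$u\in P$ and $v\in S$, and write $v_l=v(y_l)$. Each of the following holds
whenever its left side is finite:
\begin{align}
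\int_0^1u^2t^\sigma dt&\approx p^{-1}\norm u_{w_0}^2, &
\int_0^1(u')^2t^\sigma dt&\approx p\,\norm{Du}_{w_1}^2,\label{jacP}\\
\int_0^1v^2t^\sigma dt&\approx p^{-1}\sum_{l=0}^pw_0(\theta_l)v_l^2, &
\int_0^1(v')^2t^\sigma dt&\approx
p\sum_{l=1}^pw_1(\theta_l)(v_l-v_{l-1})^2 .\label{jacS}
\end{align}
\qed
\end{lemma}

Put $q=2n+2m+3$, and assume for now that $p\ge4q$. Let $N$ be the largest odd
integer not exceeding $p/(4q)$, so that $N\approx p$. The coarse grid consists
of the angles $\xi_i=i\pi/N$, $0\le i\le N$, and its midpoints are
$\xi_{i-1/2}$. Write $a_i(u)$ for the value of $u\in P$ at $\theta=\xi_i$, and
put $\bar b_r(u)=b_r(Ru)$. The \emph{coarse functionals} are
\begin{align*}
a_0,\dots,a_N,\qquad b_1,\dots,b_m,\qquad\bar b_1,\dots,\bar b_m .
\end{align*}
Let $Z\subset P$ be their common kernel. Near the origin, $t$ is a smooth
invertible function of $\theta^2$, so
\begin{align}\label{jets}
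\abs{b_r(u)}\lesssim\max_{1\le s\le m}\abs{D^{2s}u(0)},\qquad1\le r\le m .
\end{align}
We say that $f\in P$ is \emph{localised at} $x$ if
$\abs f+\abs{Df}\lesssim(1+p\abs{\theta-x})^{-2n-3}$ on $[0,\pi]$.

\begin{lemma}\label{local}
There are polynomials $\phi_i$, $\zeta_r$ and $R\zeta_r$ in $P$ that form a
dual system to the coarse functionals $a_i$, $b_r$ and $\bar b_r$. They are
localised at $\xi_i$, $0$ and $\pi$ respectively, and they satisfy
$\sum_i\phi_i=1$ and $R\phi_i=\phi_{N-i}$. There are also
$\eta_1,\dots,\eta_N\in Z$ such that $\eta_i$ is localised at $\xi_{i-1/2}$ and
$\eta_i(\xi_{j-1/2})=\delta_{ij}$. \qed
\end{lemma}

It follows that $Z$ has dimension $M=p-N-2m\approx p$, and that
\begin{align*}
Qu=u-\sum_ia_i(u)\phi_i-\sum_r\big(b_r(u)\zeta_r+\bar b_r(u)R\zeta_r\big)
\end{align*}
is a projection of $P$ onto $Z$ that commutes with $R$. We abbreviate
$\abs b_w^2=\sum_{r=1}^m(w(0)b_r^2+w(\pi)\bar b_r^2)$.

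\begin{lemma}\label{split}
For all $w\in\cW$ and $u\in P$,
\begin{align*}
\norm u_w^2&\approx\sum_{i=0}^Nw(\xi_i)a_i^2+\abs b_w^2+\norm{Qu}_w^2,\\
\norm{Du}_w^2&\approx\sum_{i=1}^Nw(\xi_i)(a_i-a_{i-1})^2+\abs b_w^2
+\norm{Qu}_w^2 .
\end{align*}
\end{lemma}
\begin{proof}
Let $C_w$ and $C_w'$ be the two right hand sides with their last terms omitted.
By \eqref{jets} and Lemma \ref{weighted}(a), applied to $Du$ and then to $u$,
we have $\abs b_w\lesssim\norm{Du}_w\lesssim\norm u_w$. So Lemma
\ref{weighted}(b) gives $C_w\lesssim\norm u_w^2$, and the Cauchy--Schwarz
inequality on each coarse interval gives $C_w'\lesssim\norm{Du}_w^2$.

In the other direction, Lemma \ref{weighted}(c) gives
$\norm{u-Qu}_w^2\lesssim C_w$. For the derivative, sum by parts:
\begin{align*}
\sum_{i=0}^Na_iD\phi_i=\sum_{i=1}^N(a_i-a_{i-1})D\Psi_i,\qquad
\Psi_i=\sum_{j\ge i}\phi_j=1-\sum_{j<i}\phi_j .
\end{align*}
Use the first formula for $\Psi_i$ when $\theta\le\xi_i$ and the second when
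$\theta\ge\xi_i$. This gives
$\abs{D\Psi_i}\lesssim(1+p\abs{\theta-\xi_i})^{-2n-2}$, and so
$\norm{D(u-Qu)}_w^2\lesssim C_w'$, again by Lemma \ref{weighted}(c).

The triangle inequality now yields $\norm u_w^2\approx C_w+\norm{Qu}_w^2$ and
$\norm{Du}_w^2\approx C_w'+\norm{DQu}_w^2$. Finally, $Qu$ vanishes on the
coarse grid, so Poincar\'e's inequality on each coarse interval gives
$\norm{Qu}_w\lesssim\norm{DQu}_w$. The reverse inequality is Lemma
\ref{weighted}(a).
\end{proof}

To verify \eqref{kclosed} we must cut off a polynomial without raising its
degree. The device is a cut-off function with one-sided spectrum, an idea
borrowed from the interpolation theory of Hardy spaces \cite{kislyakov}.

\begin{lemma}\label{cutoff}
The space $Z$ satisfies \eqref{kclosed} with $C_0\lesssim1$.
\end{lemma}
\begin{proof}
By Lemma \ref{split}, $Q$ is bounded for the weights $\tau^{\pm L}$. It is
therefore enough to split $z$ within $P$ and then apply $Q$. The reflection $R$
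exchanges $\tau$ with $1/\tau$, so we may assume that $\lambda\le1$. If
$\lambda\le4L^2/p$, then $\lambda/\tau\lesssim1$, because $\tau\ge1/(2p)$. In
that case we take $z_-=0$ and $z_+=z$.

Otherwise let $J=\lceil1/\lambda\rceil$, so that $L^2J\le p/2$, and define
\begin{align*}
\Theta=\frac{1+e^{-\mathrm i\theta}}{2J}\sum_{j=0}^{J-1}e^{-\mathrm ij\theta},
\qquad\Xi=1-(1-\Theta^L)^L .
\end{align*}
Since $\lambda\ge1/p$,
\begin{align*}
\abs\Theta\le\abs{\cos(\theta/2)}
\min\Big(1,\frac{\lambda}{\abs{\sin(\theta/2)}}\Big)
\lesssim\min(1,\lambda/\tau).
\end{align*}
Also $\Theta$ is an average of the $e^{-\mathrm ij\theta}$ with $0\le j\le J$,
so
\begin{align*}
\abs{1-\Theta}\le2\min(1,J\abs{\sin(\theta/2)})\lesssim\min(1,\tau/\lambda).
\end{align*}
As $\abs\Xi\lesssim\abs\Theta^L$ and $\abs{1-\Xi}\lesssim\abs{1-\Theta}^L$, we
obtain
\begin{align}\label{Xibound}
\abs\Xi^2(\tau/\lambda)^L+\abs{1-\Xi}^2(\lambda/\tau)^L
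\lesssim\kappa(\tau/\lambda).
\end{align}

Fix a real $\chi\in C_c^\infty(\RR)$ that vanishes on $(-\infty,-1/2]$ and
satisfies $\chi(x)+\chi(-x)=1$ on $[-1,1]$. Put
$g=\sum\chi(j/p)\hat z_je^{\mathrm ij\theta}$. The coefficients $\hat z_j$ are
real and even in $j$, so $z=2\operatorname{Re}g$. Set
\begin{align*}
z_-=2\operatorname{Re}(\Xi g),\qquad z_+=2\operatorname{Re}((1-\Xi)g).
\end{align*}
The frequencies of $g$ lie in $[-p/2,p]$ and those of $\Xi$ lie in $[-p/2,0]$.
Both functions have real Fourier coefficients. Hence $z_-$ and $z_+$ are cosine
polynomials of degree at most $p$. The required bound follows from
\eqref{Xibound} and Lemma \ref{weighted}(a) with $w=\kappa(\tau/\lambda)$.
\end{proof}

It remains to find the scales $\lambda_j$. Let $\vartheta_j=j\pi/(M+1)$.

\begin{lemma}\label{eigen}
The space $Z$ has a basis $z_1,\dots,z_M$ with $Rz_j=z_{M+1-j}$ such that, for
every power weight $w$,
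\begin{align*}
\Big\lVert\sum_jc_jz_j\Big\rVert_w^2\approx\sum_jw(\vartheta_j)c_j^2 .
\end{align*}
\end{lemma}
\begin{proof}
Take a basis as in Theorem \ref{graded}, with
$\lambda_1\le\dots\le\lambda_M$. The numbers $\lambda_j^{2L}$ are the
eigenvalues associated with the Rayleigh quotient
\begin{align*}
\mathcal R(z)=\norm z^2_{\tau^L}\big/\norm z^2_{\tau^{-L}},\qquad z\in Z .
\end{align*}

We first arrange the symmetry. The map $R$ exchanges the two inner products, so
it exchanges the eigenspaces for $\lambda$ and $1/\lambda$ and respects the
scaling. We may thus choose the basis vectors for $\lambda>1$ to be the
reflections of those for $\lambda<1$. On the eigenspace for $\lambda=1$, $R$ is
an orthogonal involution with the same trace as on $Z$. This is also its trace
on $P$, because $N$ is odd and so $R$ permutes the $\phi_i$, $\zeta_r$ and
$R\zeta_r$ without fixed points. The trace on $P$ is
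$\sum_{j=0}^p(-1)^j\in\{0,1\}$. By taking sums and differences of even and odd
vectors, we find an orthonormal basis of this eigenspace made of pairs $z,Rz$
and at most one vector fixed by $R$. So we can arrange that $Rz_j=z_{M+1-j}$
and $\lambda_{M+1-j}=1/\lambda_j$.

We claim that $\lambda_j\approx\tau(\vartheta_j)$. By symmetry it suffices to
consider $j\le(M+1)/2$. For these indices $\lambda_j\le1$ and
$\tau(\vartheta_j)\approx j/p$.

If $j>N/2$, then $\lambda_j\le1\lesssim j/p$. If $j\le N/2$, consider
$z=\sum_{i\le j}c_i\eta_i$. By Lemma \ref{weighted}(b) and (c),
$\norm z_w^2\approx\sum w(\xi_{i-1/2})c_i^2$ for $w=\tau^{\pm L}$. Thus
$\mathcal R(z)\lesssim(j/p)^{2L}$ on a subspace of dimension $j$, and the
min-max principle gives $\lambda_j\lesssim j/p$.

For the lower bound, let $0<\epsilon<1$ and $\delta=j\epsilon/p$. Suppose that
$z\in Z$ vanishes at the $j-1$ angles $i\epsilon/p$, $1\le i<j$. It also
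vanishes at $0$. Poincar\'e's inequality on intervals of length $\epsilon/p$
and Lemma \ref{weighted}(a) give
\begin{align*}
p\int_{-\delta}^\delta z^2\tau^{-L}d\theta
\lesssim\epsilon^2\norm{Dz}^2_{\tau^{-L}}
\lesssim\epsilon^2\norm z^2_{\tau^{-L}} .
\end{align*}
Fix $\epsilon=\epsilon(n)$ so that the left side is at most
$\frac12\norm z^2_{\tau^{-L}}$. Then
\begin{align*}
\norm z^2_{\tau^{-L}}\le2p\int_{\delta<\abs\theta<\pi}z^2\tau^{-L}d\theta
\le2\tau(\delta)^{-2L}\norm z^2_{\tau^L}.
\end{align*}
So $\mathcal R(z)\gtrsim(j/p)^{2L}$ on a subspace of codimension at most $j-1$.
Hence $\lambda_j\gtrsim j/p$, which proves the claim.

Finally, $\max(\rho_0,\rho_1)\approx1$, so a power weight
$\rho_0^\alpha\rho_1^\beta$ is comparable to $\psi(\tau)$, where
$\psi(s)=\min(1,s)^\alpha\min(1,1/s)^\beta$. Lemma \ref{cutoff} allows us to
apply Theorem \ref{graded} to this $\psi$, and
$\psi(\lambda_j)\approx w(\vartheta_j)$ by the claim.
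\end{proof}

\begin{proof}[Proof of Theorem \ref{oned}]
Any bijection satisfying \eqref{Talgebra} induces bijections from $P^i_\mu$ to
$S^i_\mu$. By \eqref{finite}, both sides of \eqref{Tnorm} are then squares of
norms on $P^i_\mu$. So for the finitely many $p<4q$ any such bijection will do.
To obtain one, fix the first and last $m+1$ nodal values of $Tu$ by matching
$b_r$ and $b_r\circ R$ for $0\le r\le m$, and interpolate $u$ at the other
nodes. This map is injective by the uniqueness of Hermite interpolation.

Now let $p\ge4q$. We give $u\in P$ the coordinates $(a_i,b_r,\bar b_r,c_j)$,
where $Qu=\sum c_jz_j$. By Lemmas \ref{split} and \ref{eigen}, for any power
weight $w$, the quantities $\norm u_w^2$ and $\norm{Du}_w^2$ are comparable to
\begin{align*}
\mathcal N_0&=\sum_iw(\xi_i)a_i^2+\abs b_w^2+\sum_jw(\vartheta_j)c_j^2,\\
\mathcal N_1&=\sum_iw(\xi_i)(a_i-a_{i-1})^2+\abs b_w^2
+\sum_jw(\vartheta_j)c_j^2
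\end{align*}
respectively.

We put matching coordinates on $S$. Let $\nu_i=\lfloor ip/N\rfloor$ for
$i<N/2$, and $\nu_i=p-\nu_{N-i}$ for $i>N/2$. Then
$\abs{\theta_{\nu_i}-\xi_i}\le\pi/p$ and $4q-2\le\nu_i-\nu_{i-1}\lesssim1$.
Remove from $\{0,\dots,p\}$ the $\nu_i$ and the indices $1,\dots,m$ and
$p-m,\dots,p-1$. Exactly $M$ indices $\iota_1<\dots<\iota_M$ remain. Counting
the removed indices gives $j\le\iota_j\le2j+4m$, and
$\iota_{M+1-j}=p-\iota_j$ by symmetry. Hence
$w(\theta_{\iota_j})\approx w(\vartheta_j)$. For $v\in S$, let $\tilde v_l$ be
the sequence that equals $v_l$ at the $\nu_i$ and is linear in $l$ between
them. The coordinates of $v$ are
\begin{align*}
a_i=v_{\nu_i},\qquad b_r=b_r(v),\qquad\bar b_r=b_r(Rv),\qquad
c_j=v_{\iota_j}-\tilde v_{\iota_j}.
\end{align*}
On a block $\nu_{i-1}\le l\le\nu_i$, the values $v_l$ are in linear bijection
with $a_{i-1}$, $a_i$ and the other coordinates belonging to that block. The
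$v_l$ are constant on the block exactly when $a_{i-1}=a_i$ and those other
coordinates vanish. The blocks have bounded length, so only $C(n)$ different
bijections occur, and $w$ is comparable to a constant on each block. Summing
over the blocks gives
\begin{align*}
\sum_lw(\theta_l)v_l^2\approx\mathcal N_0,\qquad
\sum_lw(\theta_l)(v_l-v_{l-1})^2\approx\mathcal N_1 .
\end{align*}

Define $Tu$ to be the member of $S$ with the same coordinates as $u$. On both
spaces $b_0=a_0$, the function $1$ has $a_i=1$ and all other coordinates zero,
and $R$ acts by $a_i\leftrightarrow a_{N-i}$, $b_r\leftrightarrow\bar b_r$,
$c_j\leftrightarrow c_{M+1-j}$. This gives \eqref{Talgebra}. The equivalence
\eqref{Tnorm} follows from Lemma \ref{jacobi} on taking $w=w_i$.
\end{proof}

\section{Spectral equivalence on collapsed elements}\label{secmain}
With Theorem \ref{oned} in place of Theorem \ref{classical}, we can follow the
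tensor product argument of \cite{pkd}. For a form in $X^k(P)$, define
\begin{align*}
\bT u=\sum_I\Big(\bigotimes_{j=1}^nT^{[j\in I]}\Big)u_I\;dt_I .
\end{align*}
We attach to each cell $e$ a positive number $\omega_e$, which is a product of
$n$ factors. The $j$th factor is $p^{-1}w_0(\theta_l)$ if $e_j=\{y_l\}$ and
$p\,w_1(\theta_l)$ if $e_j=(y_{l-1},y_l)$, where $w_0$ and $w_1$ are the
weights of Lemma \ref{jacobi} for $\sigma=\sigma_j(I(e))$.

\begin{lemma}\label{reference}
The map $\bT$ is a bijection from $V^k(P)$ to $V^k(S)$. It commutes with $d$,
with traces on the faces of the cube, and with permutations and reflections of
the coordinates. For all $u\in V^k(P)$,
\begin{align}\label{refestimate}
\norm u_{\hat K}^2\approx\norm{\bT u}_{\hat K}^2
\approx\sum_{\dim e=k}\omega_e\,(\bT u)(e)^2 .
\end{align}
\end{lemma}
\begin{proof}
By Theorem \ref{oned}, $\bT$ is a bijection from $X^k(P)$ to $X^k(S)$. The same
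formula defines a bijection on the unconstrained tensor product spaces, where
it commutes with $d$ because $T^1u'=(Tu)'$. So it maps $V^k(P)$ onto $V^k(S)$.
By \eqref{Talgebra}, $T$ preserves the values at $0$ and $1$ and commutes with
$R$. Since the same $T$ is used in every direction, the other commutation
properties follow.

Now take one term of \eqref{normformula} and apply the factors
$T^{[j\in I]}$ one at a time. At the $j$th step, with the other variables
fixed, the function of $t_j$ lies in $P^{[j\in I]}_{\mu_j(I)}$ and the weight
is $t_j^{\sigma_j(I)}$. By \eqref{range}, \eqref{Tnorm} and Fubini's theorem,
the step changes the integral by a bounded factor in either direction. This
proves the first equivalence. The second follows in the same way from
\eqref{jacS}.
\end{proof}

We return to the bilinear form \eqref{model}. Assume that the coefficients
$A_0$ and $A_1$ are measurable and symmetric, and that on each element the
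eigenvalues of $A_i$ lie in $[\gamma_{i,K},\Gamma\gamma_{i,K}]$. The numbers
$\gamma_{i,K}\ge0$ are arbitrary.

\begin{theorem}\label{main}
Let $\cT_h$ be an admissible mesh satisfying \eqref{shape}, and let
$p\ge2\lfloor n/2\rfloor+1$. Applying $\bT$ on each element defines bijections
$T_h:\cV^k_h(P)\to\cV^k_h(S)$, $0\le k\le n$, with $dT_h=T_hd$. For all
$u\in\cV^k_h(P)$ and $K\in\cT_h$,
\begin{align*}
C^{-1}\norm u_K\le\norm{T_hu}_K\le C\norm u_K,\qquad
C^{-1}\norm{du}_K\le\norm{dT_hu}_K\le C\norm{du}_K,
\end{align*}
where $C$ depends only on $n$ and $C_\cT$. Consequently \eqref{goal} holds with
a constant that depends only on $n$, $C_\cT$ and $\Gamma$.
\end{theorem}
\begin{proof}
By Lemma \ref{reference}, the trace of $\bT u$ on a facet is obtained from the
trace of $u$ by the $(n-1)$-dimensional version of $\bT$. That map is
injective, and by admissibility it is the same from both sides. So a piecewise
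form has matching traces if and only if its image does, and $T_h$ is a
bijection. By \eqref{shape}, $\norm u_K^2$ is comparable to
$h_K^{n-2k}\norm{F_K^*u}_{\hat K}^2$ for any $k$-form, with constants depending
on $n$ and $C_\cT$. The first estimate therefore follows from
\eqref{refestimate}, and the second is the first applied to $du$. Square them,
multiply by $\gamma_{0,K}$ and $\gamma_{1,K}$, and sum over $K$ to obtain
\eqref{goal}.
\end{proof}

In terms of matrices, the result is as follows.

\begin{corollary}\label{matrices}
Let $\mathsf A_S$ be the matrix of $a$ in the cell basis of $\cV^k_h(S)$, and
let $\mathsf A_P$ be its matrix in the corresponding basis of $\cV^k_h(P)$
under $T_h$. Then
\begin{align*}
C^{-1}\mathsf A_S\le\mathsf A_P\le C\,\mathsf A_S,\qquad C=C(n,C_\cT,\Gamma).
\end{align*}
The matrix $\mathsf A_S$ has $O(p^n)$ nonzero entries per element of $\cT_h$.
Once $T$ is known, a coefficient vector can be converted to any tensor product
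polynomial basis in $O(p^{n+1})$ operations per element. If $k=0$, then
$\mathsf A_P$ is also uniformly equivalent to the sum of a weighted graph
Laplacian on the edges of the refined mesh and a nonnegative diagonal matrix.
\end{corollary}
\begin{proof}
The inequalities restate \eqref{goal}. By Theorem \ref{dofs}, at most $C(n)$
members of the cell basis are nonzero on any one $n$-cell, and an element has
$p^n$ such cells. The same theorem gives the values on all $k$-cells in
$O(p^n)$ operations. It remains to apply a matrix of order at most $p+1$ in
each coordinate direction. For $k=0$, apply the last equivalence in
\eqref{refestimate} to $u$ and to $du$, and note that the value of $dT_hu$ on
an edge is the difference of the values of $T_hu$ at its ends.
\end{proof}

The spaces $\cV^k_h(P)$ do not depend on $T$. The construction of Section
\ref{secbasis} only chooses a basis for them, and has no effect on the Galerkin
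solution.

\section{Conclusion}
High and low order discretisations of the de Rham complex are spectrally
equivalent on all four standard three-dimensional shapes and on simplices of
any dimension. The constants do not depend on the degree, the mesh size, jumps
of the coefficients between elements, or the ratio of the mass and stiffness
terms. Compared with the hexahedral theory, the essential change is that
interpolation gives way to a different one-dimensional map.

Three limits of the result should be kept in mind.
\begin{itemize}
\item Like the equivalence in \cite{pazner}, it concerns the full collapsed
spaces. On a simplex these are asymptotically $n!$ times as large as the
polynomial spaces that they contain. We claim no equivalence for those
polynomial spaces, or for the smaller pyramidal spaces of \cite{np}.
\item Admissibility can always be arranged for simplices, but it is a real
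condition on meshes containing prisms or pyramids.
\item The map $T$ depends only on $n$ and $p$, and is found from explicit
kernels and one symmetric generalised eigenproblem of order less than $p$. We
chose its parameters to shorten the proofs. We have not estimated the constants
or tested the preconditioner numerically, and other choices may well be better
at moderate degrees.
\end{itemize}

\appendix
\section{Weighted estimates and localised polynomials}\label{app}
Here are the three proofs deferred from Section \ref{secbasis}. We use a
standard consequence of Poisson summation: if $\chi\in C_c^\infty(\RR)$ and
$\nu\ge1$, then for all $r,s\ge0$,
\begin{align}\label{kernel}
\Big\lvert\partial_\theta^r\sum_j\chi(j/\nu)e^{\mathrm ij\theta}\Big\rvert
\le C(\chi,r,s)\,\nu^{r+1}(1+\nu\abs\theta)^{-s},\qquad\abs\theta\le\pi .
\end{align}

\begin{proof}[Proof of Lemma \ref{weighted}]
In (a), $g$ is the convolution of $f$ with a kernel of the form \eqref{kernel}.
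By \eqref{moderate},
\begin{align*}
(w^{1/2}\abs g)(\theta)\lesssim
p\int_{-\pi}^\pi(1+p\abs s)^{-2}\,(w^{1/2}\abs f)(\theta-s)\,ds .
\end{align*}
Young's inequality gives the first bound and the Cauchy--Schwarz inequality
gives the second. For $D^r$, choose $\chi(x)=(\mathrm ix)^r$ on $[-1,1]$.

For (b), we have $\abs{f(x_i)}^2\lesssim p\int(\abs f^2+\abs{Df}^2)\,d\theta$,
the integral being over the interval of length $1/p$ centred at $x_i$. Multiply
by $w(x_i)$, sum, and use (a).

For (c), put $k_i(\theta)=(1+p\abs{\theta-x_i})^{-2}$. Then $\sum_ik_i\lesssim1$
and $p\int k_i\,d\theta\lesssim1$. On $[0,\pi]$, by \eqref{moderate} and the
Cauchy--Schwarz inequality,
\begin{align*}
w\Big(\sum_i\abs{c_if_i}\Big)^2
\lesssim\Big(\sum_iw(x_i)^{1/2}\abs{c_i}k_i\Big)^2
\lesssim\sum_iw(x_i)c_i^2k_i .
\end{align*}
Integration gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{jacobi}]
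Let $(f,w)$ be $(u,w_0)$ or $(Du,w_1)$. Write $w=\rho_0^\alpha\rho_1^\beta$ and
$\tilde w=\abs{\sin(\theta/2)}^\alpha\abs{\cos(\theta/2)}^\beta$. Since
$dt=\sin(\theta/2)\cos(\theta/2)\,d\theta$, \eqref{jacP} amounts to
$\norm f_{\tilde w}\approx\norm f_w$ whenever the former is finite.

Let $U_\epsilon$ be the set of angles within $\epsilon/p$ of $0$ or $\pm\pi$.
Outside $U_\epsilon$ the two weights are comparable, with constants depending
on $\epsilon$. By Lemma \ref{weighted}(a), $U_\epsilon$ contributes at most
$C\epsilon\norm f_w^2$ to $\norm f_w^2$. Fixing a small $\epsilon$ gives
$\norm f_w\lesssim\norm f_{\tilde w}$.

For the converse, let $s$ be the least nonnegative integer with
$2s+\alpha>-1$. As $\norm f_{\tilde w}$ is finite, $f$ has a zero of order at
least $s$ at the origin. Taylor's theorem and Lemma \ref{weighted}(a) give
\begin{align*}
f(\theta)^2\lesssim(p\abs\theta)^{2s}\norm f_w^2/w(0),\qquad\abs\theta\le1/p .
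\end{align*}
Since $w(0)\approx p^{-\alpha}$, we obtain
$p\int_{-1/p}^{1/p}f^2\tilde w\,d\theta\lesssim\norm f_w^2$. The same argument
applies at $\pi$, and \eqref{jacP} follows.

For \eqref{jacS}, note that
\begin{align*}
y_l-y_{l-1}=\sin\frac\pi{2p}\,\sin\frac{\theta_{l-1}+\theta_l}2
\approx p^{-1}\rho_0(\theta_l)\rho_1(\theta_l),
\end{align*}
and that $t\approx\rho_0(\theta_l)^2$ on $(y_{l-1},y_l)$ when $l\ge2$. So the
contributions of this interval to the two integrals are comparable to
$p^{-1}w_0(\theta_l)(v_{l-1}^2+v_l^2)$ and $p\,w_1(\theta_l)(v_l-v_{l-1})^2$.
The same holds for $l=1$ whenever the contribution is finite, as we see by
rescaling $(0,y_1)$ to $(0,1)$ and using $y_1\approx p^{-2}$. Now sum over $l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let
\begin{align*}
G(\theta)=\left(\frac{\sin2N\theta}{4N\tan(\theta/2)}\right)^q .
\end{align*}
This is an even trigonometric polynomial of degree $2Nq\le p/2$. It equals $1$
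at the origin, and has a zero of order at least $q$ at every other multiple of
$\pi/(2N)$ in $[-\pi,\pi]$. On that interval,
$\abs G+\abs{DG}\lesssim(1+p\abs\theta)^{-q}$. For $\theta,x\in[0,\pi]$, the
distance from $\theta+x$ to $2\pi\mathbb Z$ is at least $\abs{\theta-x}$. In
view of \eqref{jets}, the functions
\begin{align*}
\eta_i(\theta)=G(\theta-\xi_{i-1/2})+G(\theta+\xi_{i-1/2})
\end{align*}
therefore have the required properties.

For $1\le r\le m$, the polynomial $(p^2t)^rG$ belongs to $P$, is localised at
$0$, and is annihilated by all the $a_i$ and $\bar b_s$. The $m\times m$ matrix
$b_s((p^2t)^rG)$ is triangular, with diagonal entries $r!$. Its entries are
bounded, by \eqref{jets} and Bernstein's inequality. So its inverse is bounded,
and suitable combinations of these polynomials give the $\zeta_r$.

For the $\phi_i$ we use a de la Vall\'ee Poussin kernel. Fix a real, even
$\chi\in C_c^\infty(-2,2)$ with $\sum_{l\in\mathbb Z}\chi(x+2l)=1$, and put
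\begin{align*}
\varphi(\theta)=\frac1{2N}\sum_j\chi(j/N)e^{\mathrm ij\theta}.
\end{align*}
Grouping the frequencies modulo $2N$ shows that $\varphi(0)=1$ and that
$\varphi(i\pi/N)=0$ for $0<i<2N$. Also
$\sum_{i=0}^{2N-1}\varphi(\theta-i\pi/N)=\chi(0)=1$. Define
$\tilde\phi_0=\varphi$, $\tilde\phi_N=R\varphi$, and
$\tilde\phi_i=\varphi(\theta-\xi_i)+\varphi(\theta+\xi_i)$ for $0<i<N$. These
functions sum to $1$, and they satisfy $a_j(\tilde\phi_i)=\delta_{ij}$ and
$R\tilde\phi_i=\tilde\phi_{N-i}$. By \eqref{kernel} and \eqref{jets},
$\tilde\phi_i$ is localised at $\xi_i$, and
$\abs{b_r(\tilde\phi_i)}\lesssim(1+p\xi_i)^{-2n-3}$. Finally, set
\begin{align*}
\phi_i=\tilde\phi_i-\sum_{r=1}^m
\big(b_r(\tilde\phi_i)\zeta_r+\bar b_r(\tilde\phi_i)R\zeta_r\big).
\end{align*}
The corrections are localised at $\xi_i$, because
$(1+p\xi_i)(1+p\theta)\ge1+p\abs{\theta-\xi_i}$, and similarly at $\pi$. They
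preserve the symmetry. Their sum over $i$ is zero, because
$b_r(1)=\bar b_r(1)=0$ for $r\ge1$.
\end{proof}

\end{document}
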